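# Rational curves on elliptic K3 surfaces: a short proof in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field. An *elliptic fibration* is a morphism to $\mathbb P^1_k$ whose generic fibre is a smooth, geometrically connected curve of genus one. No section is required. A *rational curve* is an integral curve of geometric genus zero.

**Theorem.** *Every elliptic K3 surface $X$ over $k$ contains infinitely many rational curves.*

**Previous results.** In characteristic zero this is due to Bogomolov–Tschinkel [BT] and Hassett [Ha]. Tayou [Ta] extended their method to positive characteristic, except for isotrivial fibrations in characteristics 2 and 3. Chen–Gounelas–Liedtke [CGL] later treated all K3 surfaces in characteristic zero, using the elliptic case as an input.

The simplest earlier proof I know is that of [Ta]. It dominates $X$ by twisted K3 surfaces $Y$ and studies when a rational multisection of $Y$ maps birationally to its image. It needs:

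- surjectivity of the mod $\ell$ monodromy, in the non-isotrivial case;
- Hassett's ramification tables and genus estimate, in the isotrivial case;
- a classification of the surfaces for which that estimate fails;
- separate theorems on Kummer surfaces, on surfaces with infinite automorphism group, and on Picard rank at least 20.

**What is new.** The proof below uses none of these four ingredients. It keeps two ideas of [BT], fibrewise multiplication maps and twisted K3 surfaces, and concludes by a divisibility argument. If $X$ has only finitely many rational curves, we choose $Y$ so that *every* rational multisection of $Y$ has degree divisible by $\ell^2$. But rational curves generate $\operatorname{Pic}Y$, and $Y$ has a divisor of fibre degree $\ell d$ with $\ell\nmid d$.

The argument also covers the isotrivial fibrations in characteristics 2 and 3 that [Ta] leaves open. Sections 3 and 4 prove the theorem unless $X$ has Picard rank 22. Section 5 reduces that case to the same argument by changing the fibration.

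Apart from [Ta], the literature is cited from memory, and I could not search for more recent work.

## 2. Standard facts

Put $K=k(\mathbb P^1)$ and $G=\operatorname{Gal}(K^s/K)$. Let $K_v$ be the completion of $K$ at $v\in\mathbb P^1(k)$. For an elliptic curve $E/K$, let $f_v$ be the conductor exponent at $v$. It is $0$, $1$, or at least $2$ according as the reduction is good, multiplicative, or additive. Put
$$c(E)=\sum_v f_v .$$
The following facts hold in every characteristic.

**(F1) Bogomolov–Mumford** [LL, Theorem 2.1]. Every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves. We use only the consequence that rational curves generate the Picard group.

**(F2) Euler number and canonical bundle formulas** [CD, Ch. V]. Let $\pi:Y\to\mathbb P^1$ be a relatively minimal elliptic surface without multiple fibres. Let $E$ be the Jacobian of its generic fibre, and let $m_v$ be the number of components of $Y_v$. Then
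$$12\chi(\mathcal O_Y)=c(E)+\sum_v(m_v-1),\qquad \omega_Y\cong\pi^*\mathcal O\big(\chi(\mathcal O_Y)-2\big).$$
Elliptic fibrations on K3 surfaces are relatively minimal and have no multiple fibres.

**(F3) Grothendieck–Ogg–Shafarevich** [Mi, V.2.12]. For a prime $\ell\ne\operatorname{char}k$, let
$$\operatorname{Sel}_\ell=\ker\Big(H^1(K,E[\ell])\to\prod_vH^1(K_v,E[\ell])\Big).$$
This group classifies the $E[\ell]$-torsors with a point over every $K_v$. It equals $H^1(\mathbb P^1,\iota_*E[\ell])$, where $\iota$ is the inclusion of the generic point. For large $\ell$, the sheaf $\iota_*E[\ell]$ has Euler characteristic $4-c(E)$. Hence
$$\dim\operatorname{Sel}_\ell\ge c(E)-4 .$$

## 3. The divisibility argument

We need one lemma about elliptic curves over $K$, proved in Section 4.

**Lemma.** *Suppose $c(E)>4$. For every sufficiently large prime $\ell\equiv-1\pmod{12}$, some torsor $Z$ in $\operatorname{Sel}_\ell$ is connected. That is, $Z$ is the spectrum of a field of degree $\ell^2$ over $K$.*

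**Proposition.** *Let $X\to\mathbb P^1$ be an elliptic K3 surface with generic fibre $C$, and let $E=\operatorname{Pic}^0_C$. If $c(E)>4$, then $X$ contains infinitely many rational curves.*

*Proof.* Call a $\bar K$-point $P$ of a $K$-curve *special* if its residue field $K(P)$ is a rational function field over $k$. By Lüroth's theorem, $K$-morphisms send special points to special points. The special points of $C$ are those lying on horizontal rational curves of $X$. Suppose that they form a finite set $S$.

**Step 1: a self-map fixing $S$.** Choose a divisor $H$ of degree $d>0$ on $C$. Since $C$ is an $E$-torsor, each integer $n$ gives a $K$-morphism
$$\phi_n:C\to C,\qquad P\mapsto P+n\,[dP-H].$$
All these maps send the finite set $S$ into itself, so $[dP-H]\in E(\bar K)$ is torsion for every $P\in S$. Replacing $H$ by a multiple, we may assume that $[dP-H]=0$ for all $P\in S$, and that $12\mid d$.

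By Dirichlet's theorem, choose a prime $\ell=nd-1$ large enough for the Lemma. Put $V=E[\ell]$ and $\phi=\phi_{-n}$. Then $\phi$ fixes $S$ pointwise, and
$$\phi(P+a)=\phi(P)-\ell a\qquad(a\in E).$$
In particular, $\phi:C\to C$ is a $V$-torsor.

**Step 2: the twist.** Take $Z$ as in the Lemma. Define
$$C'=(C\times Z)/V,\qquad \psi:C'\to C,\quad [P,z]\mapsto\phi(P),$$
where $a\in V$ acts by $(P,z)\mapsto(P+a,z-a)$. Then $C'$ is a genus one curve with Jacobian $E$, and $\psi$ is a $V$-torsor.

Let $Y\to\mathbb P^1$ be the relatively minimal model of $C'$. Since $Z(K_v)\neq\emptyset$, the curves $C'$ and $C$ are isomorphic over every $K_v$. So $Y$ and $X$ have isomorphic closed fibres. By (F2), $\chi(\mathcal O_Y)=2$ and $\omega_Y$ is trivial. Thus $Y$ is a K3 surface.

**Step 3: every divisor on $C'$ has degree divisible by $\ell^2$.** Let $y$ be a special point of $C'$, and put $F=K(y)$. The point $P=\psi(y)\in C(F)$ is special, so $\phi(P)=P$. Therefore
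$$Z_F\to\psi^{-1}(P),\qquad z\mapsto[P,z]$$
is a morphism of $V$-torsors over $F$, hence an isomorphism. The target has the $F$-point $y$, so $Z(F)\ne\emptyset$. As $Z$ is the spectrum of a field of degree $\ell^2$, we get $\ell^2\mid[F:K]$.

Thus every horizontal rational curve on $Y$ has fibre degree divisible by $\ell^2$. Vertical curves have fibre degree zero. By (F1), every divisor on $Y$ has fibre degree divisible by $\ell^2$. The claim follows by taking closures in $Y$ of divisors on $C'$.

**Step 4: $C'$ has a divisor of degree $\ell d$.** A point of $Z(K^s)$ identifies $C'_{K^s}$ with $C_{K^s}$, and the two Galois actions differ by translations by elements of $V$. Translation by $a$ changes a divisor class of degree $m$ by $ma$. So these translations fix the class of $\ell H$, which therefore defines an element of $\operatorname{Pic}(C'_{K^s})^G$. In the exact sequence
$$\operatorname{Pic}C'\to\operatorname{Pic}(C'_{K^s})^G\to\operatorname{Br}K,$$
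the last group vanishes by Tsen's theorem. This gives the required divisor.

Steps 3 and 4 give $\ell\mid d$, contradicting $\ell=nd-1$. ∎

## 4. Proof of the Lemma

Let $V=E[\ell]$, and let $\Gamma$ be the image of $G$ in $\operatorname{GL}(V)$. By (F3), $\operatorname{Sel}_\ell\ne0$. We must find $Z$ in $\operatorname{Sel}_\ell$ such that $G$ acts transitively on the affine plane $Z(K^s)$. We use two classical devices: the central element trick of Sah's lemma, and the modular unit $\Delta(q^\ell)/\Delta(q)$.

### Case 1: $V$ is irreducible

We show that any nontrivial $Z$ works. Let $A$ be the image of $G$ in the affine group of $Z(K^s)$. The translations in $A$ form a $\Gamma$-stable subgroup of $V$. If this subgroup is $V$, the action is transitive. Otherwise it is zero, so $A\cong\Gamma$. Then $A$ has a fixed point:

- If $\ell\nmid|\Gamma|$, take the barycentre of an orbit.
- If $\ell\mid|\Gamma|$, then $\Gamma$ contains a transvection and, by irreducibility, a conjugate with a different axis. These generate $\operatorname{SL}_2(\mathbb F_\ell)$, so $-1\in\Gamma$. The corresponding element of $A$ is central and has exactly one fixed point. That point is fixed by $A$.

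A fixed point is a $K$-point of $Z$, which contradicts nontriviality.

### Case 2: $V$ contains a stable line $\Lambda$

*First, $j(E)\in k$ if $\ell$ is large.* Suppose that $j(E)\notin k$. Fix, independently of $\ell$, a finite extension $L/K$ over which $E$ is semistable. Take $\ell$ larger than the orders of all poles of $j(E)$ in $L$. Let $\alpha:E\to E'=E/\Lambda$ be the quotient map, and consider the ratio of discriminants
$$u=\frac{\Delta(E',\omega)}{\Delta(E,\alpha^*\omega)}\in L^\times .$$
It is independent of the nonzero invariant differential $\omega$ on $E'$.

At a place of good reduction, $\alpha$ extends to an étale isogeny of elliptic schemes, so $u$ is a unit.

The other places $w$ of $L$ are the poles of $j(E)$. There $E$ is a Tate curve $\mathbb G_m/q^{\mathbb Z}$ with $w(q)=-w(j(E))$, and $\Delta(E,dz/z)=q\prod_{i\ge1}(1-q^i)^{24}$; see [Tate]. Since $0<w(q)<\ell$, the element $q$ is not an $\ell$-th power. Hence $\mu_\ell$ is the only line of $V$ stable under the local Galois group. So $\alpha$ is the map
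$$\mathbb G_m/q^{\mathbb Z}\to\mathbb G_m/q^{\ell\mathbb Z},\qquad z\mapsto z^\ell,$$
and $w(u)=(\ell-1)w(q)>0$. Thus the nonzero function $u$ has a zero but no pole, which is impossible.

*Next, $\Gamma\subseteq\{\pm1\}$.* Since $j(E)\in k$, the curve $E$ becomes isomorphic over $K^s$ to an elliptic curve $E_0$ defined over $k$. So $G$ acts on $V$ through $\operatorname{Aut}(E_0)$. An automorphism other than $\pm1$ has characteristic polynomial $x^2+1$ or $x^2\pm x+1$. These polynomials have no root modulo $\ell$, because $\ell\equiv-1\pmod{12}$. Such an automorphism therefore cannot preserve $\Lambda$.

*Finally, we choose $Z$.* Let $B\to\mathbb P^1$ be the Galois cover with group $\Gamma$ that trivializes $V$, with $B$ smooth and projective of genus $g$. As $|\Gamma|$ is prime to $\ell$, restriction identifies $H^1(K,V)$ with $H^1(k(B),V)^\Gamma$, and the local restriction maps are injective. Therefore
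$$\operatorname{Sel}_\ell=\operatorname{Hom}(\pi_1(B),V)^\Gamma .$$
The nontrivial element of $\Gamma$, if there is one, acts as $-1$ on $V$. It also acts as $-1$ on $H^1(B,\mathbb F_\ell)$, because $B/\Gamma=\mathbb P^1$. Hence
$$\operatorname{Sel}_\ell=\operatorname{Hom}(\pi_1(B),V)\cong\operatorname{Hom}(\mathbb F_\ell^{2g},\mathbb F_\ell^2).$$
This group is nonzero, so $g\ge1$, and it contains a surjection. The corresponding torsor is connected, even over $k(B)$. ∎

## 5. Proof of the Theorem

Let $X$ be an elliptic K3 surface of Picard rank $\rho$. For any elliptic fibration on $X$, we have $\sum_v(m_v-1)\le\rho-2\le20$. By (F2),
$$c(E)=24-\sum_v(m_v-1)\ge26-\rho. \tag{1}$$
So the Proposition already proves the Theorem when $\rho<22$, and in particular in characteristic zero.

For the remaining case we use two standard lattice facts. Root lattices are taken negative definite, and $U$ is the hyperbolic plane. For a nondegenerate lattice $M$, let $\lambda(M)$ be the minimal number of generators of $M^\vee/M$.

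**(F4)** ([RS]; see also [Hu, Chs. 2, 8, 11].) Up to an isometry of $\operatorname{Pic}X$, every primitive isotropic vector $e$ is the fibre class of an elliptic or quasi-elliptic fibration. In the elliptic case, the vectors of square $-2$ in $e^\perp/\mathbb Ze$ span a lattice $R_e=\bigoplus_v R_v$. Here $v$ runs over the reducible fibres, and $R_v$ is an irreducible ADE lattice of rank $m_v-1$. It is of type A if the fibre is multiplicative.

**(F5)** ([Ni, Corollary 1.13.5].) Let $M$ be an even lattice of signature $(1,n)$. If $\operatorname{rk}M\ge\lambda(M)+3$, then $U$ is an orthogonal summand of $M$. If $\operatorname{rk}M\ge\lambda(M)+9$, then $E_8$ is an orthogonal summand of $M$.

Note that $\operatorname{rk}M-\lambda(M)$ is the least rank of the Gram matrix of $M$ modulo a prime. So for a nondegenerate sublattice $M'\subseteq M$,
$$\lambda(M)\le\lambda(M')+\operatorname{rk}M-\operatorname{rk}M'. \tag{2}$$

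Suppose now that $X$ has only finitely many rational curves. It has no quasi-elliptic fibration, since the general fibre of such a fibration is rational. By the Proposition and (1), $N=\operatorname{Pic}X$ has rank 22, and every primitive isotropic $e\in N$ gives an elliptic fibration with
$$\sum_v f_v=4,\qquad \operatorname{rk}R_e=20. \tag{3}$$
Root lattices of type A have $\lambda=1$, and those of types D and E have $\lambda\le2$. So $\lambda(R_v)\le f_v$, and $\lambda(R_e)\le4$ for every such $e$.

Take $e$ to be the class of the given fibration. Lifting a basis embeds $R_e$ in $N$, so (2) gives $\lambda(N)\le6$. By (F5), $N\cong U\oplus W$. Now take $e$ in $U$. Then $R_e$ has finite index in $W$, so (2) improves the bound to $\lambda(N)=\lambda(W)\le4$.

We can therefore apply (F5) in rank 22 and again in rank 14, obtaining
$$N\cong E_8\oplus E_8\oplus N',$$
where $N'$ has signature $(1,5)$. By Meyer's theorem, an indefinite lattice of rank at least five has a primitive isotropic vector. Choose such a vector $e\in N'$.

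A root in an orthogonal sum of even negative definite lattices lies in one summand. Hence $R_e=E_8\oplus E_8\oplus R'$, and $R'$ has rank 4 by (3). The corresponding fibration thus has two additive fibres and at least one more singular fibre. This gives $\sum_v f_v\ge2+2+1=5$, contradicting (3). ∎
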